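\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Question}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HFh}{\widehat{HF}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Seg}{\mathcal S}
\newcommand{\Tors}{\operatorname{Tors}}

\title{Bounding Graph Manifolds by Counting Segments\\ of Heegaard-Floer Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
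\maketitle

\begin{abstract}
We prove that only finitely many prime graph manifolds among rational homology spheres have a prescribed graded Heegaard-Floer homology. This extends a theorem of Can and Karakurt on Seifert integral homology spheres. The dimension of $\HFh$ alone gives finiteness if and only if the order of the first homology is square-free, and in that case it bounds the number of singular fibers and all splice weights linearly. The main tool is a lower bound for the Floer homology of a manifold glued along a torus, in terms of the segments of the two immersed curves.
\end{abstract}

{\em MSC-2020: 57K18, 57K31, 57K35}

\section{Introduction}

The Heegaard-Floer homology of Ozsv\'ath and Szab\'o \cite{OS1} does not determine a $3$-manifold, even up to finite ambiguity: there are infinite families of irreducible integral homology spheres on which it is constant \cite{AK}. Seifert homology spheres behave better. By work of N\'emethi \cite{N}, the Floer homology of $\varSigma(p_1,\dots,p_l)$ is governed by an integer sequence $\Delta$. Can and Karakurt \cite{CK} described $\Delta$ through the semigroup generated by the numbers $p_1\cdots p_l/p_i$. They deduced that a graded $\Z[U]$-module is the $HF^+$ of at most finitely many Seifert integral homology spheres. Karakurt and Lidman \cite[Theorem 1.6]{KL} made this effective: if $HF_{\mathrm{red}}$ has rank $n\geq1$, then $l!<\max\{2n,7\}$ and $p_i<6n+7$. Further rank inequalities for these manifolds appear in \cite{KLT}.

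These arguments concern a single Seifert piece. For toroidal manifolds, Hanselman, Rasmussen and Watson \cite{HRW1,HRW2} showed that a separating essential torus forces $\dim\HFh\geq5$, and that one prime toroidal integral homology sphere, up to orientation, attains this value. We know of no finiteness theorem for toroidal manifolds in all ranks. This leads to the following question.

\begin{Question}
Can infinitely many prime graph manifolds have the same Heegaard-Floer homology?
\end{Question}

We work over $\F=\Z/2$ and write $\rk Y=\dim\HFh(Y)$. If $Y$ is a rational homology sphere, the \emph{width} of $Y$ is the difference between the largest and the smallest absolute degree in which $\HFh(Y)$ is nonzero. Our first result answers the question for all rational homology spheres, with no definiteness assumption on the plumbing.

\begin{Theorem}\label{t:finite}
For all $N$ and $D$, there are only finitely many prime graph manifolds that are rational homology spheres with $\rk Y\leq N$ and width at most $D$. In particular, only finitely many have a prescribed graded $\HFh$, or a prescribed graded module $HF^+$.
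\end{Theorem}

The last assertion holds over $\Z$ as well, since the integral groups bound $N$ and $D$. Next we determine exactly when the grading can be dropped.

\begin{Theorem}\label{t:sqfree}
Let $n\geq1$. The following are equivalent.
\begin{enumerate}
\item For every $N$, only finitely many prime graph manifolds have $|H_1(Y)|=n$ and $\rk Y\leq N$.
\item The integer $n$ is square-free.
\end{enumerate}
In particular, only finitely many prime graph manifolds are integral homology spheres with $\HFh$ of a given dimension.
\end{Theorem}

Both theorems come from explicit estimates. Every prime graph manifold that is a rational homology sphere, other than $S^3$, is the boundary $Y(\Gamma)$ of a plumbing of spheres along a tree $\Gamma$ whose vertices of valence at most two have weight at most $-2$ \cite{Neu}. We call such a tree \emph{reduced}. A \emph{node} is a vertex of valence at least three. For a node $\nu$ and an edge $e$ at $\nu$, the \emph{branch} $\Gamma_{\nu,e}$ is the component of $\Gamma-\nu$ in the direction of $e$. The numbers $|\det\Gamma_{\nu,e}|$ are the \emph{splice weights} (see \cite{EN}). For $\varSigma(p_1,\dots,p_l)$ there are $l$ leaves, and the splice weights are the $p_i$.

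\begin{Theorem}\label{t:bounds}
Let $\Gamma$ be a reduced tree with $\ell\geq3$ leaves. Suppose that $Y=Y(\Gamma)$ is a rational homology sphere with $\rk Y=N$ and width $D$.
\begin{enumerate}
\item The number $\ell$ is bounded by an explicit function of $N$ alone.
\item Every splice weight is at most $6N(D+1)$.
\item If $|H_1(Y)|$ is square-free, then $\ell\leq3N$ and every splice weight is at most $6N$.
\end{enumerate}
\end{Theorem}

The bound $6N$ has the right order, since $\rk\varSigma(2,3,6k+1)=2k+1$. We do not claim that the bounds on $\ell$ are optimal. Known examples, collected in Section \ref{s:families}, show that Theorem \ref{t:finite} fails if we omit any one of the conditions ``prime'', ``graph manifold'' and ``rational homology sphere''.

Our main tool is not specific to graph manifolds. To a rational homology solid torus $M$, the work \cite{HRW1} associates a collection of curves in the punctured boundary torus. When pulled tight, the curves break into straight segments. We write $\Seg(M)$ for the multiset of their classes in $H_1(\partial M)$.

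\begin{Theorem}\label{t:glue}
If $Y$ is obtained by gluing rational homology solid tori $M$ and $M'$, then
$$
\rk Y\ \geq\ \sum_{v\in\Seg(M)}\ \sum_{w\in\Seg(M')}|v\cdot w|.
$$
\end{Theorem}

This strengthens the pinch inequality of \cite{HRW1}, which compares $Y$ with the filling of $M$ along the longitude of $M'$. Here we use one filling for each segment of $M'$ and add the results. This is what makes the rank grow with the number of Seifert pieces. Other inequalities of pinch and satellite type have been proved with immersed curves in \cite{BG,BHS}.

Section \ref{s:prelim} collects background. In Section \ref{s:count} we prove Theorem \ref{t:glue} and a companion bound involving knot Floer homology. In Section \ref{s:delta} we study the Delta function of a small Seifert space, and in Section \ref{s:general} we pass to arbitrary pieces. Theorems \ref{t:finite} and \ref{t:bounds} are proved in Section \ref{s:appl}. Section \ref{s:families} completes the proof of Theorem \ref{t:sqfree}.

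\section{Immersed Curves and Heegaard-Floer Homology}\label{s:prelim}

A \emph{knot manifold} is a compact connected oriented $3$-manifold $M$ with torus boundary and $b_1=1$. It is \emph{essential} if it is irreducible and not a solid torus. Slopes are primitive classes in $H_1(\partial M)$, up to sign, and $\lambda_M$ is the rational longitude. A torus in a rational homology sphere splits it into two knot manifolds with different longitudes. Conversely, if the longitudes differ, then
\begin{equation}\label{e:order}
|H_1(M\cup M')|=m(M)\,m(M')\,|\lambda_M\cdot\lambda_{M'}|,
\end{equation}
where $m(M)$ is $|\Tors H_1(M)|$ times the order of $\lambda_M$ in $H_1(M)$.

\subsection{Tight curves}

The invariant $\gamma_M$ of \cite{HRW1} is a finite collection of closed curves with local systems in $\partial M-\{z\}$. We replace a component with a local system of dimension $d$ by $d$ copies of the curve, and write $i(\cdot,\cdot)$ for the minimal intersection number in the punctured torus. We use the following results.

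\begin{Theorem}[\cite{HRW1,HRW2}]\label{t:HRW}
\begin{enumerate}
\item We have $\rk(M\cup M')\geq i(\gamma_M,\gamma_{M'})$. Equality holds unless a component of $\gamma_M$ and a component of $\gamma_{M'}$ are homotopic to multiples of a common curve.
\item The class in $H_1(\partial M)$ of each component of $\gamma_M$ is a multiple of $\lambda_M$. The invariant of a solid torus is its meridian.
\item Up to homotopy, $\gamma_M$ is invariant under the elliptic involution fixing $z$.
\end{enumerate}
\end{Theorem}

Identify $(\partial M,z)$ with $(\R^2/\Z^2,0)$. The metric completion of the universal cover of the punctured torus is a CAT(0) space. The added points, called \emph{pegs}, have infinite cone angle. A closed curve that is not homotopic into the puncture has a geodesic representative in the completion. If this misses the pegs, we translate it until it meets them. The resulting \emph{tight} curve is a cyclic chain of straight \emph{segments} from peg to peg. Consecutive segments meet at a \emph{corner} of angle at least $\pi$. These are the singular peg-board diagrams of \cite{HRW1}.

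Each segment has a primitive class, defined up to sign. Let $\Seg(M)$ be the multiset of these classes over all components of $\gamma_M$, and set
$$
h_M(\alpha)=\sum_{v\in\Seg(M)}|v\cdot\alpha|,\qquad A(M)=\sum_{v,v'\in\Seg(M)}|v\cdot v'|.
$$
Thus $h_M$ is a seminorm on $H_1(\partial M;\R)$, and $A(M)$ is an even integer.

A \emph{crossing} of two geodesic curves is a pair of lifts, up to deck transformations, that have an isolated common point and cross each other there. By uniqueness of geodesics, this is their only common point. After the curves are pushed off the pegs, the two lifts meet an odd number of times. So a crossing gives a Nielsen class of intersection points with nonzero index, and different crossings give different classes. Such classes persist under homotopy. Therefore
\begin{equation}\label{e:cross}
i(\gamma,\delta)\geq\#\{\text{crossings of $\gamma$ and $\delta$}\}.
\end{equation}
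A straight closed curve of slope $\alpha$ that misses $z$ meets $\gamma_M$ in $h_M(\alpha)$ points, all of them crossings. Hence Theorem \ref{t:HRW} gives
\begin{equation}\label{e:fill}
h_M(\alpha)=\rk M(\alpha)\geq|H_1(M(\alpha))|\qquad\text{for every slope }\alpha\neq\lambda_M.
\end{equation}

\begin{Example}
For the exterior of the right-handed trefoil, $\Seg(M)=\{\mu,\mu+\lambda\}$. So $a/b$-surgery has rank $|b|+|a-b|$ when $a\neq0$. For the splice of two such exteriors, Theorem \ref{t:glue} gives the lower bound $3$ and the pinch inequality gives $1$. The actual rank is $7$.
\end{Example}

We call $M$ \emph{degenerate} if $A(M)=0$. By (\ref{e:fill}), this means that every segment has slope $\lambda_M$. In that case we write $c(M)$ for the number of segments, so that $h_M(\alpha)=c(M)|\alpha\cdot\lambda_M|$.

Let $\mu$ be dual to $\lambda_M$. Degeneracy is equivalent to $\rk M(\mu+j\lambda_M)$ being independent of $j$. So the degenerate manifolds are Watson's Heegaard-Floer homology solid tori, which Alishahi, Lidman and Lipshitz characterized as follows.

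\begin{Theorem}[{\cite[Theorem 1.1 and Proposition 1.2]{ALL}}]\label{t:ALL}
A knot manifold $M$ is degenerate if and only if $M(\lambda_M)$ contains a non-separating sphere.
\end{Theorem}

\subsection{Merges}

Let $M_1,M_2$ be knot manifolds, each with an oriented slope called $f$. Their \emph{merge} $M_1*M_2$ (compare \cite{HW}) is obtained by attaching them to two boundary tori of $P\times S^1$, where $P$ is a pair of pants and $f$ is matched with $S^1$. It is a knot manifold unless $f=\lambda_{M_1}=\lambda_{M_2}$, and
$$
(M_1*M_2)(f)=M_1(f)\,\#\,M_2(f).
$$
Choose $s_i$ on $\partial M_i$ with $s_i\cdot f=1$, and let $s$ be the curve on the third torus of $P\times S^1$ homologous to $s_1+s_2$. On each of the three tori, $(p,a)$ denotes $p$ times the chosen curve plus $af$. Thus $(p,a)\cdot(r,c)=pc-ar$.

A slope $v=(p,a)$ also denotes the solid torus with meridian $v$, and $|p|$ is its \emph{multiplicity}. For $v=(p,a)$ and $w=(q,b)$, put
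$$
v\otimes w=(pq,\ aq+bp).
$$
The usual presentation of the homology of a Seifert space gives
\begin{equation}\label{e:hom}
|H_1((v*w)(\alpha))|=|(v\otimes w)\cdot\alpha|
\end{equation}
whenever the right side is nonzero.

We call $(M,f)$ \emph{nontrivial} if $M$ is essential or is a solid torus of multiplicity at least two. A knot manifold that is a merge of nontrivial factors is essential, because it is assembled along incompressible tori from irreducible manifolds.

\subsection{Torsion and knot Floer homology}

The Turaev torsion $\tau(M)$ of a knot manifold is defined up to $\pm H_1(M)$, and $(1-[g])\tau(M)\in\Z[H_1(M)]$ for all $g\in H_1(M)$. For a nontrivial unitary character $\rho$, let $\tau(\cdot,\rho)$ denote the absolute value of the Reidemeister torsion. We need the following facts from \cite{T}.
\begin{itemize}
\item[(T1)] We have $\tau(M,\rho)=|\rho(\tau(M))|$, which is continuous in $\rho\neq1$. A solid torus with core $x$ has torsion $(1-[x])^{-1}$, and $\tau(M_1*M_2)=(1-[f])\tau(M_1)\tau(M_2)$.
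\item[(T2)] If $\rho$ is a character of $H_1(M(\alpha))$ and the core $x$ of the filling has $\rho(x)\neq1$, then $\tau(M(\alpha),\rho)=\tau(M,\rho)/|1-\rho(x)|$.
\item[(T3)] Let $\rho=t^\phi$, where $\phi$ maps $H_1$ onto $\Z$. For a knot manifold, $|1-t|\,\tau(M,\rho)\to|\Tors H_1(M)|$ as $t\to1$. For a rational homology sphere $Y'$, we have $\tau(S^1\times S^2\,\#\,Y',\rho)=|H_1(Y')|/|1-t|^2$.
\end{itemize}

Let $k_M(\alpha)$ be the dimension of the sutured Floer homology of $M$ with two sutures of slope $\alpha$. This group is $\widehat{HFK}$ of the core of $M(\alpha)$. It has the following properties.
\begin{itemize}
\item[(K1)] We have $k_{M_1*M_2}(f)=k_{M_1}(f)k_{M_2}(f)$, by decomposition along a product annulus \cite{J1}.
\item[(K2)] If $(M,f)$ is nontrivial, then $k_M(f)\geq2$. Indeed, the sutured manifold is taut, is not a product, and has $H_2=0$ \cite{J1,J2}.
\item[(K3)] If $|\alpha\cdot\beta|=1$, then $k_M(\alpha-\beta)\leq k_M(\alpha)+k_M(\beta)$, by the bypass exact triangle \cite{EVZ}.
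\item[(K4)] The graded Euler characteristic of the sutured group is $(1-[\alpha])\tau(M)$ \cite{FJR,RR}.
\end{itemize}

Finally we recall the surgery formula of \cite[Section 6]{OS2}. Let $\alpha,\beta\neq\lambda_M$ be slopes with $|\alpha\cdot\beta|=1$. Let $C$ be the knot Floer complex of the core of $M(\alpha)$. It is finitely generated and free over $R=\F[U,V]$, and is graded by an $H_1(M)$-torsor, with $U$ and $V$ shifting the grading by $\mp\alpha$. Write $C/UVC=\bigoplus_\xi\widehat A_\xi$. Inverting $V$ in this complex gives $\bigoplus_\xi\widehat B_\xi$, whose homology is $\HFh(M(\alpha))\otimes\F[V^{\pm1}]$. The situation for $U$ is symmetric. Then
\begin{equation}\label{e:cone}
\HFh(M(\beta))\cong H_*\Big(\mathrm{Cone}\big(\mathbf v+\mathbf h:\textstyle\bigoplus_\xi\widehat A_\xi\to\bigoplus_\xi\widehat B_\xi\big)\Big).
\end{equation}
Here $\mathbf v:\widehat A_\xi\to\widehat B_\xi$ is localization at $V$. The map $\mathbf h:\widehat A_\xi\to\widehat B_{\xi+\beta}$ is localization at $U$ followed by a homotopy equivalence, for a suitable orientation of $\beta$.

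\section{Counting Intersections}\label{s:count}

\begin{proof}[Proof of Theorem \ref{t:glue}]
Let $\gamma$ and $\delta$ be tight representatives of $\gamma_M$ and $\gamma_{M'}$, and let $\iota$ be the rotation by $\pi$. Let $\Sigma$ be the sum in the theorem, and let $n$ be the number of its nonzero terms. By Theorem \ref{t:HRW},
$$
2\rk Y\geq i(\gamma,\delta)+i(\gamma,\iota\delta).
$$
By (\ref{e:cross}), it suffices to find $2\Sigma$ crossings of $\gamma$ with $\delta$ and $\iota\delta$ together.

Two non-parallel segments $v,w$ meet in $|v\cdot w|-1$ interior points. This gives $2(\Sigma-n)$ crossings. We find $2n$ more at the pegs.

The directions at a peg form a line $\R$, which covers the circle $\R/2\pi\Z$ of directions in the plane. A corner determines a closed interval of length at least $\pi$ in this line, up to translation by $2\pi\Z$. Fix corners $I$ of $\gamma$ and $J$ of $\delta$. As we run through the lifts of $J$ and $\iota J$ at a given peg, the relative positions of the two intervals are $(I+j\pi,J)$, $j\in\Z$, each occurring once. We get a crossing whenever one endpoint of $J$ is interior to $I+j\pi$ and the other lies outside $I+j\pi$.

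Let $n(I,J)$ be the number of pairs $(x,y)\in\partial I\times\partial J$ with $x\not\equiv y\pmod\pi$. We claim that at least $n(I,J)/2$ values of $j$ give a crossing. The claim is symmetric in $I$ and $J$, so assume $|I|\leq|J|$. At least $n(I,J)/2$ endpoints $y$ of $J$ are incongruent to some endpoint of $I$. Since $|I|\geq\pi$, each such $y$ is interior to some $I+j\pi$. The other endpoint of $J$ is at distance $|J|\geq|I|$ from $y$, so it lies outside $I+j\pi$. This gives a crossing, and it also shows that different endpoints give different $j$. The claim follows.

Each segment has two ends, and each end belongs to one corner. Hence $\sum_{I,J}n(I,J)=4n$, and the pegs contribute at least $2n$ crossings.
\end{proof}

\begin{Corollary}\label{c:area}
If $Y=M\cup M'$, then $A(M)A(M')\leq2(\rk Y)^2$. If $Y$ is a rational homology sphere and $M'$ is degenerate, then $\rk Y\geq c(M')\rk M(\lambda_{M'})$.
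\end{Corollary}

\begin{proof}
For the first statement, sum the Pl\"ucker inequality
\begin{equation}\label{e:plucker}
|v\cdot v'|\,|w\cdot w'|\leq|v\cdot w|\,|v'\cdot w'|+|v\cdot w'|\,|v'\cdot w|
\end{equation}
over $v,v'\in\Seg(M)$ and $w,w'\in\Seg(M')$. The second statement is immediate from (\ref{e:fill}).
\end{proof}

When $M'$ is degenerate, Theorem \ref{t:glue} does not see the segments of $M$ parallel to $\lambda_{M'}$. Knot Floer homology compensates for this.

\begin{Lemma}\label{l:koszul}
If $\alpha,\beta\neq\lambda_M$ and $|\alpha\cdot\beta|=1$, then $k_M(\alpha)\leq2h_M(\alpha)+2h_M(\beta)$.
\end{Lemma}

\begin{proof}
Use the notation of (\ref{e:cone}), and let $H=H_*(C/UVC)$. For a finitely generated $R$-module $L$, put $t(L)=\sum_j\dim\operatorname{Tor}^R_j(L,\F)$, where $\F=R/(U,V)$. This quantity is subadditive in short exact sequences. Also $t(\F)=4$ and $t(R/U)=t(R/V)=2$.

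Let $K$ be the Koszul complex on $U,V$. The homology of $K\otimes C$ has dimension $k_M(\alpha)$, and $UV$ is null-homotopic on $K\otimes C$. Since $C/UVC$ is quasi-isomorphic to the cone of $UV$ on $C$, the homology of $K\otimes C/UVC$ has dimension $2k_M(\alpha)$. Filtering by Koszul degree gives $2k_M(\alpha)\leq t(H)$.

Let $H_0$ be the kernel of $H\to H[V^{-1}]\oplus H[U^{-1}]$. Both $\mathbf v_*$ and $\mathbf h_*$ vanish on $H_0$, so $\dim H_0\leq h_M(\beta)$ by (\ref{e:cone}). As $U$ and $V$ are nilpotent on $H_0$, we get $t(H_0)\leq4h_M(\beta)$.

The image of $H/H_0$ in $H[V^{-1}]$ is finitely generated and torsion-free over $R/U=\F[V]$. So it is free of rank $h_M(\alpha)$. The kernel of $H/H_0\to H[V^{-1}]$ embeds in $H[U^{-1}]$, so it is free over $R/V$ of rank at most $h_M(\alpha)$. Thus $t(H/H_0)\leq4h_M(\alpha)$, and the lemma follows.
\end{proof}

\begin{Proposition}\label{p:degk}
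\begin{enumerate}
\item If $X$ is degenerate, then $k_X(\lambda_X)\leq8c(X)$.
\item If $Y=M\cup M'$ is a rational homology sphere and $M'$ is essential and degenerate, then $\rk Y\geq k_M(\lambda_{M'})/4$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\mu$ be dual to $\lambda=\lambda_X$. Then $h_X(\mu)=h_X(\mu+\lambda)=c(X)$. By Lemma \ref{l:koszul}, both $k_X(\mu)$ and $k_X(\mu+\lambda)$ are at most $4c(X)$. Now (K3) gives the first statement.

For the second, let $X$ be the exterior in $Y$ of a curve of slope $f=\lambda_{M'}$ on the splitting torus. Then $X=M*M'$, and $Y=X(\sigma)$ with $|\sigma\cdot f|=1$. By Theorem \ref{t:ALL}, the manifold $X(f)=M(f)\#M'(f)$ contains a non-separating sphere. So $X$ is degenerate with longitude $f$, and $c(X)=\rk Y$. By (K1) and (K2), we get $2k_M(f)\leq k_X(f)\leq8\rk Y$.
\end{proof}

\section{Analysis of the Delta Function}\label{s:delta}

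Consider a merge $X$ of solid tori $(p_i,a_i)$ with $p_i\geq1$ and cores $x_i$. The group $H_1(X)$ is generated by the $x_i$, with relations $p_ix_i=f$. Define $\Delta:H_1(X)\to\Z$ by
$$
\Delta\Big(\sum_i n_ix_i\Big)=\sum_i\Big\lfloor\frac{n_i}{p_i}\Big\rfloor.
$$
Then $\Delta(g+f)=\Delta(g)+1$, and $G=\{\Delta\geq0\}$ is the semigroup generated by the $x_i$. The curve $s$ has class $-\sum a_ix_i$. For a Seifert homology sphere, $\Delta+1$ is the function studied in \cite{CK}.

We begin with an arithmetic lemma. Write $\{x\}$ for the fractional part of $x$, and $\|x\|$ for the distance from $x$ to $\Z$.

\begin{Lemma}\label{l:arith}
Let $a/p$ and $b/q$ be fractions in lowest terms with $p,q\geq2$, and suppose $\theta=a/p+b/q\notin\Z$. Then $u(n)=\{na/p\}+\{nb/q\}$ is at least $7/6$ for some $n$.
\end{Lemma}

\begin{proof}
Call $n$ good if neither $p$ nor $q$ divides it. For good $n$ we have $u(n)+u(-n)=2$ and $u(n)\equiv n\theta\pmod1$. So $\max\{u(n),u(-n)\}\geq1+\|n\theta\|$, and it suffices to find a good $n$ with $\|n\theta\|\geq1/6$.

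If $\|\theta\|\geq1/6$, take $n=1$. Otherwise choose $n$ with $\|n\theta\|\geq1/3$. Then $\|(n\pm1)\theta\|\geq1/6$, and we are done if one of $n-1,n,n+1$ is good. If none is, say $p$ divides $n$. Then $q$ divides both $n-1$ and $n+1$, so $q=2$ and $p$ is odd. In this case the Chinese remainder theorem gives $n'$ with $u(n')=(p-1)/p+1/2\geq7/6$.
\end{proof}

\begin{Proposition}\label{p:seifert}
Let $v=(p,a)$ and $w=(q,b)$ be slopes with $p,q\geq2$ and $a/p+b/q\notin\Z$. Then $h_{v*w}(\alpha)\geq|\alpha\cdot f|/6$ for all $\alpha$.
\end{Proposition}

\begin{proof}
By continuity and homogeneity, we may assume that $\alpha$ is a slope with $r=|\alpha\cdot f|\geq1$ and that $Y=(v*w)(\alpha)$ is a rational homology sphere. The exterior $X$ of a regular fiber of $Y$ is a merge of solid tori of multiplicities $p,q,r$. The manifold $Y$ is the filling of $X$ along a slope dual to $f$, whose class is $\pm\sigma$ with $\sigma=ax_1+bx_2+cx_3$ for some $c\in\Z$.

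We first express $\rk Y$ in terms of $\Delta$, following the computation for Seifert spaces in \cite{OS2} (see also \cite{N,KL}). The core of $X(f)$ is the connected sum of the cores of three lens spaces. By the K\"unneth formula, its complex $C$ has zero differential and one generator for each element of $\{\Delta=0\}$. So each $\widehat A_\xi$ and each $\widehat B_\xi$ is one-dimensional. The map $\mathbf v$ is nonzero exactly when $\Delta(\xi)\geq0$, and $\mathbf h$ is nonzero exactly when $\Delta(\xi)\leq0$.

The cone (\ref{e:cone}) splits over the cosets of $\Z\sigma$. Along a coset, it splits further into finite zigzags, one for each pair of consecutive nonzero values of $\Delta$. A zigzag has one-dimensional homology if the two values have opposite signs, and is acyclic otherwise. Hence $\rk Y$ is the total number of sign changes of $\Delta$ along all cosets of $\Z\sigma$.

Since $Y$ is a rational homology sphere, $e=a/p+b/q+c/r$ is nonzero. Replacing $\sigma$ by $-\sigma$ if necessary, assume $e<0$. By Lemma \ref{l:arith}, there is $n$ with $0<n<\operatorname{lcm}(p,q)$ and $u(n)\geq7/6$. For each integer $j$ with $r\leq j<7r/6$, we have $\Delta(jx_3)=1$ and
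$$
\Delta(jx_3+n\sigma)\leq ne+\frac jr-u(n)<0.
$$
So $\Delta$ changes sign along the progression $jx_3,\ jx_3+\sigma,\dots,\ jx_3+n\sigma$.

These progressions are disjoint. Indeed, $jx_3+n'\sigma=j'x_3+n''\sigma$ forces both $p$ and $q$ to divide $n'-n''$, so $n'=n''$ and $j=j'$. There are $\lceil r/6\rceil$ values of $j$, so $\rk Y\geq r/6$.
\end{proof}

\begin{Proposition}\label{p:torusknot}
Let $S$ be the merge of solid tori of multiplicities $p,r\geq2$, and let $|\sigma\cdot f|=1$. Then $k_S(\sigma)\geq r$.
\end{Proposition}

\begin{proof}
By (T1), we have $\tau(S)=(1-[f])(1-[x_1])^{-1}(1-[x_2])^{-1}=\sum_{g\in G}[g]$. By (K4), $k_S(\sigma)$ is at least the size of the symmetric difference of $G$ and $G-\sigma$. Write $\sigma=ax_1+cx_2$, where $a$ is prime to $p$. Counting in each coset of $\Z f$, this size equals
$$
\sum_{j=0}^{r-1}\sum_{i=0}^{p-1}\left|\Big\lfloor\frac{i+a}p\Big\rfloor+\Big\lfloor\frac{j+c}r\Big\rfloor\right|.
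$$
The first floor takes two different values as $i$ varies. So every inner sum is positive.
\end{proof}

\section{Generalization to Arbitrary Merges}\label{s:general}

In this section $X=M_1*M_2$ is a knot manifold. Theorem \ref{t:glue} lets us replace each factor by the solid tori given by its segments.

\begin{Proposition}\label{p:dom}
\begin{enumerate}
\item We have $h_X\geq h_{v*M_2}$ for each $v\in\Seg(M_1)$ such that $v*M_2$ is a knot manifold.
\item Summing over the pairs $(v,w)\in\Seg(M_1)\times\Seg(M_2)$ other than $(f,f)$, we have
$$
h_X(\alpha)\geq\sum_{v,w}h_{v*w}(\alpha)\geq\sum_{v,w}|(v\otimes w)\cdot\alpha|.
$$
\item If $r_i=h_{M_i}(f)$, then $A(X)\geq r_2^2A(M_1)+r_1A(M_2)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $v$ run over the segments of $M_1$ for which $v*M_2$ is a knot manifold. Let $\alpha$ be a slope other than the longitudes of $X$ and of these finitely many manifolds. Write $X(\alpha)=M_1\cup W$. Then $W(v)=(v*M_2)(\alpha)$ is a rational homology sphere. So Theorem \ref{t:glue} and (\ref{e:fill}) give
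$$
h_X(\alpha)\geq\sum_vh_W(v)=\sum_vh_{v*M_2}(\alpha).
$$
By continuity, the inequality between the outer terms holds for all $\alpha$. This proves (1).

Statement (2) is symmetric in the factors, so assume $\lambda_{M_2}\neq f$. Then every $v\in\Seg(M_1)$ occurs above. Apply the same inequality to the second factor of each $v*M_2$, and use (\ref{e:hom}). Note that $f\otimes f=0$, so the last sum in (2) may be taken over all pairs.

For (3), observe that $A$ is monotone. If $h,h'$ are the seminorms of two multisets $\Seg,\Seg'$ of vectors and $h\geq h'$, then
$$
\sum_{\Seg}h\geq\sum_{\Seg}h'=\sum_{\Seg'}h\geq\sum_{\Seg'}h'.
$$
Choose signs so that the first coordinates $p,p',q,q'$ of segments $v,v',w,w'$ are non-negative. By (2),
$$
A(X)\geq\sum_{v,v',w,w'}|(v\otimes w)\cdot(v'\otimes w')|=\sum_{v,v',w,w'}|qq'(v\cdot v')+pp'(w\cdot w')|.
$$
Exchanging $w$ and $w'$ reverses the sign of the second term only. So the sum equals
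$$
\sum_{v,v',w,w'}\max\{qq'|v\cdot v'|,\ pp'|w\cdot w'|\}.
$$
Use the second entry when $v$ and $v'$ are the same segment, and the first entry otherwise. This gives the lower bound $(\sum q)^2A(M_1)+(\sum p^2)A(M_2)$, which implies (3).
\end{proof}

\begin{Definition}
The merge $X$ is a \emph{degenerate cable} if one factor is a solid torus $(p,a)$ with $p\geq2$, and the other factor $M$ is degenerate with longitude $(p,b)$, where $p$ divides $a+b$.
\end{Definition}

In this situation $\lambda_X=(1,(a+b)/p)$. Filling $P\times S^1$ along this slope gives $T^2\times I$, so $X(\lambda_X)=M(\lambda_M)$. Thus $X$ is degenerate by Theorem \ref{t:ALL}, and
\begin{equation}\label{e:cable}
c(X)=\rk X(f)=p^2c(M).
\end{equation}

The next theorem says that degenerate cables are the only obstruction to extending Proposition \ref{p:seifert}.

\begin{Theorem}\label{t:dich}
Suppose that both factors of $X$ are nontrivial and that $X$ is not a degenerate cable. Then $h_X(\alpha)\geq|\alpha\cdot f|/6$ for all $\alpha$.
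\end{Theorem}

\begin{proof}
Choose $v=(p,a)\in\Seg(M_1)$ and $w=(q,b)\in\Seg(M_2)$ with $p,q\geq0$ as large as possible. We may assume $p\geq q$. Then $p\geq1$, since $X$ is a knot manifold. For $\alpha=(r,c)$, put $\beta=(pr,pc-ar)$. We have $(v\otimes w')\cdot\alpha=w'\cdot\beta$ for every $w'$. So Proposition \ref{p:dom} gives
$$
h_X(\alpha)\geq h_{M_2}(\beta),\qquad\text{where }|\beta\cdot f|=p|r|.
$$

\emph{Case 1: $q=0$.} Then $w=f$, and $h_{M_2}(\beta)\geq p|r|\geq|r|$.

\emph{Case 2: $M_2$ is not degenerate.} Take non-parallel $w',w''\in\Seg(M_2)$. By (\ref{e:plucker}),
$$
p|r|\leq|w'\cdot w''|\,|\beta\cdot f|\leq q\,h_{M_2}(\beta).
$$
Hence $h_X(\alpha)\geq|r|$.

\emph{Case 3: $q\geq2$ and $a/p+b/q\notin\Z$.} Apply Proposition \ref{p:seifert} to $h_X\geq h_{v*w}$.

\emph{Case 4: $M_2$ is degenerate and $q=1<p$.} By nontriviality, $M_2$ is essential. Let $\alpha$ be a slope with $|r|\geq2$, other than the longitude of $v*M_2$. Then $(v*M_2)(\alpha)=S\cup M_2$, where $S$ is a merge of solid tori of multiplicities $p$ and $|r|$. The longitude of $M_2$ is glued to a slope dual to $f$. Propositions \ref{p:dom}, \ref{p:degk} and \ref{p:torusknot} give $h_X(\alpha)\geq|r|/4$. Such slopes are dense, so this holds for all $\alpha$.

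\emph{Case 5: none of the above.} Then $M_2$ is degenerate, $p=q$, and $p$ divides $a+b$. Since $p=q$, Case 2 applies with the factors exchanged unless $M_1$ is degenerate too. So assume that it is. As $X$ is not a degenerate cable, both factors are essential.

Put $\sigma=(1,(a+b)/p)$, so that $v\otimes w=p^2\sigma$ and $\sigma=\lambda_X$. The manifold $X(\sigma)=M_1\cup M_2$ is irreducible. By Theorem \ref{t:ALL}, $X$ is not degenerate, so $h_X(\sigma)\geq1$. Write $\alpha=r\sigma+yf$. Since $X(f)=M_1(f)\#M_2(f)$, Proposition \ref{p:dom} gives
$$
h_X(\alpha)\geq c(M_1)c(M_2)p^2|y|=|y|\,h_X(f).
$$
Therefore $|r|\leq|r|\,h_X(\sigma)\leq h_X(\alpha)+|y|\,h_X(f)\leq2h_X(\alpha)$.
\end{proof}

\begin{Corollary}\label{c:deg}
Suppose that both factors of $X$ are nontrivial, and that $X$ is degenerate but not a degenerate cable. Then one factor $M$ is essential and degenerate, with $\lambda_M=f=\lambda_X$. Moreover $c(X)\geq c(M)$ and $k_X(\lambda_X)\geq2k_M(\lambda_M)$.
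\end{Corollary}

\begin{proof}
Since $h_X(\lambda_X)=0$, Theorem \ref{t:dich} forces $\lambda_X=f$. By Proposition \ref{p:dom}, we have $0=h_X(f)\geq r_1r_2$. Say $r_1=0$. Then $M_1$ is degenerate with longitude $f$, and it is essential by nontriviality. Also $r_2\geq1$, because $\lambda_{M_2}\neq f$. The same proposition gives $c(X)=h_X(s)\geq c(M_1)r_2$. The last inequality follows from (K1) and (K2).
\end{proof}

\section{Topological Applications}\label{s:appl}

Let $Y=Y(\Gamma)$, $\ell$, $N$ and $D$ be as in Theorem \ref{t:bounds}. Each node of $\Gamma$ corresponds to a product of $S^1$ with a planar surface. Cut each of these surfaces into pairs of pants. The resulting system of tori in $Y$ is dual to a trivalent tree $T$ with $\ell$ leaves, which correspond to neighborhoods of the singular fibers.

We call the two sides of any of these tori \emph{pieces}. A piece is either one of the $\ell$ solid tori, or is essential and is the merge of two smaller, nontrivial pieces. For a node $\nu$ with fiber $f$, each branch $\Gamma_{\nu,e}$ gives a piece $E$ with $E(f)=Y(\Gamma_{\nu,e})$. The complement of $E$ is a merge along $f$.

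\begin{Lemma}\label{l:square}
If $X$ is an essential degenerate piece, then $c(X)\geq4$, and $|H_1(Y)|$ is not square-free.
\end{Lemma}

\begin{proof}
By (\ref{e:cable}), Corollary \ref{c:deg} and induction, $X$ contains a piece $X_0$ that is a degenerate cable with two solid torus factors, and $c(X)\geq c(X_0)$. If these factors have multiplicity $p$, then $c(X_0)=p^2\geq4$. Also $m(X_0)=p^2$ by (\ref{e:hom}). So $p^2$ divides $|H_1(Y)|$, by (\ref{e:order}).
\end{proof}

\begin{Proposition}\label{p:leaves}
The number $\ell$ is bounded by an explicit function of $N$. If $|H_1(Y)|$ is square-free, then $\ell\leq3N$.
\end{Proposition}

\begin{proof}
We treat the square-free case first. Let $\ell(X)$ be the number of leaves in a piece $X$. We claim that $A(X)\geq\ell(X)$ for every essential piece $X=M_1*M_2$. By Lemma \ref{l:square}, no essential piece is degenerate. So $A(X)\geq2$, which settles the case of two solid tori. Also $r_1,r_2\geq1$, and $r_i\geq2$ if $M_i$ is a solid torus. Proposition \ref{p:dom}(3) now gives $A(X)\geq4A(M_1)$ if only $M_1$ is essential, and $A(X)\geq A(M_1)+A(M_2)$ if both are. The claim follows by induction.

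If $\ell\geq4$, some edge of $T$ has between $\ell/3$ and $2\ell/3$ leaves on each side, and both sides are essential. Corollary \ref{c:area} gives $2\ell^2/9\leq2N^2$. So $\ell\leq3N$, and this also holds for $\ell=3$.

In general it suffices to bound the length of a path in $T$ that avoids the leaves. Such a path gives essential pieces $X_0\subset X_1\subset\dots\subset X_m$ with essential complements $X'_j$. We have
$$
X_j=X_{j-1}*M_j,\qquad X'_{j-1}=X'_j*M_j,
$$
where both merges are along a slope $f_j$ and the pieces $M_j$ are disjoint.

Call step $j$ \emph{bad} if $h_{M_j}(f_j)=0$. Then $M_j$ is essential and degenerate, so $c(M_j)\geq4$. Replace these $M_j$, one at a time, by solid tori with the same longitudes. Each replacement yields a rational homology sphere, and divides the rank by at least $4$ by Corollary \ref{c:area}. So there are at most $\log_4N$ bad steps. It remains to bound $m$ for a path with no bad steps.

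Suppose that $X_{j-1}$ is not degenerate, so that $h_{X_{j-1}}(f_j)\geq1$. Either $h_{M_j}(f_j)\geq2$, or $h_{M_j}(f_j)=1$. In the latter case $M_j$ is not degenerate, by nontriviality and Lemma \ref{l:square}. In both cases Proposition \ref{p:dom}(3) gives $A(X_j)>A(X_{j-1})$. Thus the degenerate $X_j$ form an initial part of the path. By symmetry, the degenerate $X'_j$ form a final part. For the remaining indices, $A(X_j)$ is positive and strictly increasing, and it is at most $N^2$ by Corollary \ref{c:area}. So there are at most $N^2$ such indices.

On the initial part, $c(X_j)\leq N$ by Corollary \ref{c:area}, and so $1\leq k_{X_j}(\lambda_{X_j})\leq8N$ by (K2) and Proposition \ref{p:degk}. At a step where $X_j$ is a degenerate cable, the number $c$ is multiplied by at least $4$. At any other step, Corollary \ref{c:deg} applies with $M=X_{j-1}$, since the step is not bad. Then $c$ does not decrease, and $k(\lambda)$ at least doubles. Hence the initial part contains at most $(1+\log_4N)(1+\log_28N)$ indices. The same bound holds for the final part.
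\end{proof}

The grading enters only through the next two lemmas.

\begin{Lemma}\label{l:upper}
Every nontrivial character $\chi$ of $H_1(Y)$ satisfies $\tau(Y,\chi)\leq N(D+1)$.
\end{Lemma}

\begin{proof}
For a $\mathrm{Spin}^c$ structure $\mathfrak s$, let $e(\mathfrak s)$ be the Euler characteristic of $HF_{\mathrm{red}}(Y,\mathfrak s)$. Rustamov \cite{Ru} proved that $e(\mathfrak s)-d(Y,\mathfrak s)/2$ equals the Turaev torsion function of $Y$, up to an overall sign and an additive constant. A nontrivial character annihilates constants. So, for any $d_0$,
$$
\tau(Y,\chi)\leq\dim HF_{\mathrm{red}}(Y)+\frac12\sum_{\mathfrak s}|d(Y,\mathfrak s)-d_0|.
$$
Let $d_0$ be the lowest degree of $\HFh(Y)$. Each $d(Y,\mathfrak s)$ is a degree of $\HFh(Y)$, and there are at most $N$ structures $\mathfrak s$. So the second term is at most $ND/2$. A summand $\F[U]/U^j$ of $HF_{\mathrm{red}}$ contributes two generators to $\HFh$, whose degrees differ by $2j-1$. So the first term is at most $N(D+1)/4$.
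\end{proof}

\begin{Lemma}\label{l:lower}
Suppose $Y=X\cup E$, where $X$ is a degenerate cable along $f$ and $f\neq\lambda_E$. Then $\tau(Y,\chi)\geq|H_1(E(f))|/4$ for some nontrivial character $\chi$.
\end{Lemma}

\begin{proof}
Let $M$ be the degenerate factor of $X$. Let $W$ be the solid torus factor, with multiplicity $p$ and core $x$. Take $\phi:H_1(X)\to\Z$ surjective, and put $\chi=\exp(2\pi i\,\phi/\phi(f))$. This character is trivial on $f$ and $\lambda_X$, which generate $H_1(\partial X)$. So it extends to a character of $H_1(Y)$ that is trivial on $E$.

Let $\mu$ be dual to $\lambda_M$. Rationally $f=px=\pm p\mu$, so $\chi(x)$ and $\chi(\mu)$ both lie in $\{e^{\pm2\pi i/p}\}$. By Theorem \ref{t:ALL}, $M(\lambda_M)=S^1\times S^2\,\#\,Y'$ for a rational homology sphere $Y'$. The restriction of $\chi$ to $M$ is trivial on torsion. Hence (T2) and (T3) give, for some $t$ on the unit circle,
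$$
\tau(M,\chi)=\frac{|1-\chi(\mu)|\,|H_1(Y')|}{|1-t|^2}\geq\frac{|1-\chi(x)|}4.
$$

The complement of $W$ in $Y$ is $Z=M*E$. Since $Z(f)=M(f)\#E(f)$ is a rational homology sphere, there is $\psi:H_1(Z)\to\R$ with $\psi(f)=1$. Put $\rho_\epsilon=\chi e^{i\epsilon\psi}$. For small $\epsilon\neq0$, (T1) gives
$$
\tau(Z,\rho_\epsilon)=\tau(M,\rho_\epsilon)\cdot|1-e^{i\epsilon}|\,\tau(E,e^{i\epsilon\psi}).
$$
On $E$ we have $\psi=\phi_E/\phi_E(f)$, where $\phi_E:H_1(E)\to\Z$ is surjective. By (T3), as $\epsilon\to0$,
$$
|1-e^{i\epsilon}|\,\tau(E,e^{i\epsilon\psi})\longrightarrow|\phi_E(f)|\,|\Tors H_1(E)|=|H_1(E(f))|.
$$
So $\tau(Z,\chi)=\tau(M,\chi)|H_1(E(f))|$. Dividing by $|1-\chi(x)|$ and using (T2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounds}]
The statements about $\ell$ are Proposition \ref{p:leaves}. A nonzero splice weight has the form $|H_1(E(f))|$, where $E$ is a piece with $\lambda_E\neq f$ whose complement $X$ is a merge of nontrivial pieces along $f$. If $X$ is not a degenerate cable, then Theorems \ref{t:glue} and \ref{t:dich} give
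$$
N\geq\sum_{w\in\Seg(E)}h_X(w)\geq\frac{h_E(f)}6\geq\frac{|H_1(E(f))|}6.
$$
By Lemma \ref{l:square}, this covers all weights when $|H_1(Y)|$ is square-free. If $X$ is a degenerate cable, Lemmas \ref{l:upper} and \ref{l:lower} bound the weight by $4N(D+1)$.
\end{proof}

To deduce finiteness, we recover the tree from its weights up to finite ambiguity.

\begin{Lemma}\label{l:trees}
There are finitely many reduced trees $\Gamma$ with a node and with $\det\Gamma\neq0$ for which $|\det\Gamma|$, the number of leaves and all splice weights are below a given bound.
\end{Lemma}

\begin{proof}
After suppressing the vertices of valence two, there are finitely many shapes. Fix one. Let $Q$ be the intersection matrix, and let $B$ be the submatrix of $Q^{-1}$ indexed by the nodes. By Cramer's rule for a tree,
$$
B_{\nu\nu'}=\pm\det(\Gamma-[\nu,\nu'])/\det\Gamma,
$$
where $[\nu,\nu']$ is the path from $\nu$ to $\nu'$. The graph $\Gamma-[\nu,\nu']$ is a disjoint union of boundedly many branches. So there are finitely many possibilities for $B$.

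The complement of the nodes is a union of negative definite chains, and $B^{-1}$ is the Schur complement of their block in $Q$. If two nodes are joined by a chain of determinant $d$, the corresponding entry of $B^{-1}$ is $\pm1/d$. (An empty chain has $d=1$.) So these chains have bounded determinants. The other chains end in leaves, and their determinants are splice weights up to sign. There are finitely many chains with weights at most $-2$ and bounded determinant. Finally, the chains and the diagonal of $B^{-1}$ determine the weights of the nodes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
We have $|H_1(Y)|\leq\rk Y\leq N$. This leaves finitely many lens spaces. Every other manifold in question, apart from $S^3$, is $Y(\Gamma)$ for a reduced tree with a node. Apply Theorem \ref{t:bounds} and Lemma \ref{l:trees}.
\end{proof}

\section{Infinite Families}\label{s:families}

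\begin{proof}[Proof of Theorem \ref{t:sqfree}]
If $n$ is square-free, finiteness follows from Theorem \ref{t:bounds}(3) and Lemma \ref{l:trees}, as above.

Suppose that $n=p^2m$ with $p\geq2$. We use the familiar Floer homology solid torus $X=(p,1)*(p,-1)$ (see \cite{HW,ALL}). It is a degenerate cable with $\lambda_X=(1,0)$ and $c(X)=p^2$. For $r\geq2$ prime to $m$, let $Y_r$ be its filling along $(r,m)$. By (\ref{e:fill}) and (\ref{e:hom}),
$$
\rk Y_r=|H_1(Y_r)|=n.
$$
The manifold $Y_r$ is prime and Seifert fibered over $S^2(p,p,r)$. Different values of $r$ give different base orbifolds with three cone points, and hence different manifolds.
\end{proof}

We close with the examples showing that the hypotheses of Theorem \ref{t:finite} are needed. None of them is new.

\begin{Example}
The connected sum of any number of copies of $\varSigma(2,3,5)\,\#-\varSigma(2,3,5)$ has the graded Floer homology of $S^3$. So primeness is needed.
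\end{Example}

\begin{Example}
The pretzel knots $K_j=P(-3,3,2j+1)$ all have the knot Floer homology of the alternating slice knot $6_1$ \cite{HeW}. They are therefore thin, and have the same complex $CFK^\infty$ \cite{P}. Hence their surgeries of a fixed slope have the same graded Floer homology. Baldwin and Sivek \cite{BS} proved that these surgeries are pairwise distinct as oriented manifolds, for every slope.

The $1$-surgeries form an infinite family of prime integral homology spheres, so the theorem fails outside the class of graph manifolds. The $0$-surgeries are prime graph manifolds, each with a single non-separating JSJ torus \cite[Lemma 4.1]{BS}. So the theorem fails already for graph manifolds with $H_1=\Z$.
\end{Example}

\end{document}
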